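\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{AoNT}[thm]{All or Nothing Theorem (ANT)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\newcommand{\SAT}{\textup{SAT}}
\newcommand{\NP}{\texttt{NP}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\R}{\mathscr{R}}

\title[A short proof of the All or Nothing Theorem]{All or nothing by parity:
a short proof of the promise problem dichotomy for constraint problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The All or Nothing Theorem of Ham and Jackson states that, over a finite core
with no weak near unanimity polymorphism, it is $\NP$-hard to tell unsatisfiable
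constraint instances from those that have no implied constraints and in which
every locally compatible assignment on $k$ variables extends to a solution. We
give a short proof of the full theorem, with first order reductions. Writing each
variable of a $3\SAT$ instance as a sum of bits, we obtain a system of equations
that is either unsatisfiable, or such that every solution to any $k$ of the
equations extends to the whole system. One substitution of gadgets then carries
this property to the template.
\end{abstract}

\maketitle

\section{Introduction}

The constraint satisfaction problem $\CSP(\A)$ asks whether a given finite
structure has a homomorphism into a fixed finite template $\A$. For a core $\A$,
the problem is $\NP$-complete when there is no weak near unanimity polymorphism
\cite{BJK,marmck}, and is tractable otherwise \cite{bul,zhuk}.

Hardness often persists when the satisfiable instances are promised to have a
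rich supply of solutions. Gottlob \cite{got} proved this for $(3k+3)\SAT$, with
the promise that every assignment on $k$ variables extends to a solution.
Abramsky, Gottlob and Kolaitis \cite{AGK}, Jackson \cite{jac} and Ham \cite{ham}
obtained related results for other templates and small $k$. The All or Nothing
Theorem (ANT) of Ham and Jackson \cite{hamjac} covers every $k$ and every core
without a weak near unanimity polymorphism, and promises in addition that
satisfiable instances have no implied constraints.

The proof in \cite{hamjac}, which is the only earlier one we know of, starts from
Gottlob's theorem. There the clauses have more than $k$ variables, so the promise
does not cover even one whole clause, and a separate argument is needed to return
to $3\SAT$. The promise is then carried through subalgebras and quotients,
primitive positive definitions, the removal of constants and a reflection. Along
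the way, the local compatibility conditions are tracked by a calculus of types and
``claw formul{\ae}''.

The present article starts instead from a system in which solutions to any $k$
\emph{constraints} extend. The arity is then immaterial: any $k$ elements of a
gadget construction lie in $k$ gadgets, and these represent only $k$ constraints.
There is no need to reduce arity, the algebraic reductions merge into a single
gadget, and the compatibility formul{\ae} can be chosen once, at the end.

Several of the ingredients are borrowed. Gottlob also splits each variable into
copies, and recovers its value by majority. We use parity, together with masking
bits indexed by pairs, following the private circuits of Ishai, Sahai and Wagner
\cite{ISW}; see \cite{IWY} for related uses of such circuits in zero-knowledge
proofs. Our masked equations are Tseitin's parity constraints \cite{tse} on a
complete graph. Direct powers as gadgets, and the use of a copy of the core to
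supply constants, are standard \cite{gei,BJK}. The final reflection is a version
of the one in \cite{ham,hamjac}, and the argument for the tractable case is that of
\cite{jac,hamjac}. We prove all of these steps in full. Only the two standard
theorems of Section~\ref{sec:poly} are quoted.

\section{Implied constraints and robust satisfiability}

We use the terminology of \cite{hamjac}. Structures are finite, and $\A$ and $\B$
have the same finite relational signature $\R$. A tuple in a relation of $\B$ is a
\emph{hyperedge}, and $\B[W]$ is the substructure induced on $W\subseteq B$. A
\emph{solution} of $\B$ is a homomorphism $\B\to\A$.

The structure $\B$ has \emph{no implied constraints} if, for every
$r\in\R\cup\{=\}$, each tuple that is sent into $r^A$ by all solutions already
lies in $r^B$. Equivalently, $\B$ is in the quasivariety $\mathsf{Q}(\A)$ generated
by $\A$. The problem of deciding this is denoted by $\CSP_\infty(\A)$.

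A \emph{pp-formula} is a conjunction of atomic formul{\ae}, equalities allowed, in
which some variables may be existentially quantified.

\begin{defn}
Let $\F$ be a finite set of pp-formul{\ae} and let $S\subseteq B$. A map
$\nu\colon S\to A$ is \emph{$\F$-compatible} if $\B\models\phi(\bar b)$ implies
$\A\models\phi(\nu(\bar b))$ for all $\phi\in\F$ and all tuples $\bar b$ from $S$.
We call $\B$ \emph{$(k,\F)$-robustly satisfiable} if it has a solution and every
$\F$-compatible map on a $k$-element subset of $B$ extends to a solution.
\end{defn}

\section{Polymorphisms and first order reductions}\label{sec:poly}

The template $\A$ is a \emph{core} if all of its endomorphisms are automorphisms.
A \emph{polymorphism} is a homomorphism $f\colon\A^s\to\A$, and it is
\emph{idempotent} if $f(a,\dots,a)=a$ for all $a$. A \emph{weak near unanimity}
polymorphism (WNU) is an idempotent one, of arity at least $2$, that satisfies
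$f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y)$.

\begin{thm}[\cite{tay,marmck,buljea}]\label{thm:alg}
If $\A$ has no WNU, then there are a set $U\subseteq A$ and a surjection
$\pi\colon U\to\{0,1\}$ with the following property. For each idempotent
polymorphism $f\colon\A^s\to\A$ there is an index $i$ such that
\[
f(a_1,\dots,a_s)\in U\quad\text{and}\quad\pi(f(a_1,\dots,a_s))=\pi(a_i)
\qquad\text{for all }a_1,\dots,a_s\in U.
\]
\end{thm}

In other words, the algebra of idempotent polymorphisms has a subalgebra mapping
onto a two-element algebra whose operations are projections. The theorems of
Taylor \cite{tay} and of Mar\'oti and McKenzie \cite{marmck} place such a
two-element algebra in the generated variety, and direct powers are not needed by
\cite[Proposition~4.14]{buljea}; see also \cite[Proposition~3.1]{val}. This fact
underlies the ordinary hardness of $\CSP(\A)$, and is used in \cite{hamjac} as well.

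First order reductions are taken in the sense of Immerman \cite{imm}, so that
inputs are linearly ordered and have at least two elements. We may name the output
elements by tuples of input elements, of bounded length, together with labels from
a fixed finite set: the first and last elements of the order serve to code labels
and to pad tuples. Our queries use no numerical predicate other than the order,
and so they may be composed with any preceding first order reduction. We regard a
$3\SAT$ instance as a structure on its set of variables, with one ternary relation
for each pattern of negations.

\begin{thm}[{\cite[Chapter~7]{imm}; see also \cite{lartes}}]\label{thm:sat}
$3\SAT$ is $\NP$-complete under first order reductions.
\end{thm}

\section{Main result}

The theorem concerns the following promise problem.

\medskip\noindent
\fbox{\parbox{0.96\textwidth}{
Promise problem $(Y_{(k,\F),\mathsf{Q}},N_{\CSP})$ for $\A$.\\
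\textbf{YES:} $\B$ has no implied constraints and is $(k,\F)$-robustly
satisfiable.\\
\textbf{NO:} $\B$ has no solution.}}
\medskip

\begin{AoNT}[Ham and Jackson \cite{hamjac}]\label{thm:main}
The following hold for every finite core $\A$ of finite relational signature.
\begin{enumerate}
\item Suppose that $\CSP(\A)$ is decidable in polynomial time. Then so are
$\CSP_\infty(\A)$ and $(k,\F)$-robust satisfiability, for every $k$ and every
finite set $\F$ of pp-formul{\ae}.
\item Suppose that $\A$ has no WNU. Then for every $k$ there is a finite set $\F$
of pp-formul{\ae} for which $(Y_{(k,\F),\mathsf{Q}},N_{\CSP})$ is $\NP$-complete
under first order reductions.
\end{enumerate}
\end{AoNT}

After replacing robust satisfiability by a more convenient property, we prove
part~(2) in three steps. Step~1 turns a $3\SAT$ instance into a system of
equations, Step~2 turns the equations into an instance of $\CSP(\A)$, and Step~3
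adjoins the implied constraints. Section~\ref{sec:proof} assembles the steps and
proves part~(1).

\section{Preliminary development: extendable instances}

\begin{defn}
The structure $\B$ is \emph{$(k,m)$-extendable} if it has a solution, and every
set of at most $k$ elements is contained in a set $W\subseteq B$ with $|W|\le m$
such that every homomorphism $\B[W]\to\A$ extends to a solution of $\B$.
\end{defn}

Up to logical equivalence, only finitely many pp-formul{\ae} have all their
variables, free and bound, among $x_1,\dots,x_m$. Let $\F_m$ be a finite set of
representatives.

\begin{lem}\label{lem:robust}
If $\B$ is $(k,m)$-extendable, then it is $(\ell,\F_m)$-robustly satisfiable for
all $\ell\le k$.
\end{lem}
\begin{proof}
The case $\ell=0$ is just satisfiability. Otherwise, let $\nu$ be an
$\F_m$-compatible map on $\{b_1,\dots,b_\ell\}$, and let $W=\{b_1,\dots,b_j\}$ be
the larger set provided by extendability. Let $\delta(x_1,\dots,x_j)$ be the
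conjunction of all atomic formul{\ae} true of $(b_1,\dots,b_j)$. The formula
$\exists x_{\ell+1}\dots\exists x_j\,\delta$ holds at $(b_1,\dots,b_\ell)$ in $\B$,
and therefore at $(\nu(b_1),\dots,\nu(b_\ell))$ in $\A$. Witnesses for the
quantifiers extend $\nu$ to a homomorphism $\B[W]\to\A$, which in turn extends to
a solution.
\end{proof}

Throughout the three steps, we fix an integer $k\ge 2$ that is at least the arity
of every symbol in $\R$.

\section{Step 1. Shares and masks}

All arithmetic on bits is modulo $2$. Fix an odd integer $n>3k$ and put
$I=\{1,\dots,n\}^3$.

Let $\Phi$ be a $3\SAT$ instance. For a clause $c$ on the variables $(x,y,z)$, let
$P_c(x,y,z)$ be $1$ when $c$ is false and $0$ when $c$ is true. Thus $P_c$ is a
product of three factors, one for each argument $t$, and each factor is $t$ or
$1+t$. As $n$ is odd, $1+\sum_{i=1}^n t_i=\sum_{i=1}^n(1+t_i)$. Expanding the
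product therefore gives the identity
\begin{equation}\label{eq:expand}
P_c\Big(\sum_{i=1}^n x_i,\ \sum_{j=1}^n y_j,\ \sum_{l=1}^n z_l\Big)
=\sum_{(i,j,l)\in I}P_c(x_i,y_j,z_l).
\tag{$\dagger$}
\end{equation}

We build a system $\Sigma$ of equations in two kinds of Boolean variables. Each
variable $x$ occurring in a clause of $\Phi$ has $n$ \emph{shares}
$x_1,\dots,x_n$. Each clause $c$ has a \emph{mask} $w_{c,\{\alpha,\beta\}}$ for
every two-element subset $\{\alpha,\beta\}$ of $I$. For each clause $c$ on
$(x,y,z)$ and each $\alpha=(i,j,l)\in I$, the system contains the equation
\[
e(c,\alpha)\colon\qquad
P_c(x_i,y_j,z_l)=\sum_{\beta\in I\setminus\{\alpha\}}w_{c,\{\alpha,\beta\}}.
\]
Let $V$ be the set of all shares and masks, and let $V_J$ be the set of those
occurring in a subsystem $J\subseteq\Sigma$.

\begin{lem}\label{lem:parity}
If $\Phi$ is unsatisfiable, then so is $\Sigma$. If $\Phi$ is satisfiable and
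$J\subseteq\Sigma$ consists of at most $k$ equations, then every assignment
$V_J\to\{0,1\}$ satisfying $J$ extends to an assignment satisfying $\Sigma$.
\end{lem}
\begin{proof}
Add together the equations $e(c,\alpha)$ for a fixed clause $c$. Every mask of $c$
occurs twice and cancels, so by \eqref{eq:expand} the sum is
\begin{equation}\label{eq:sum}
P_c\Big(\sum_i x_i,\ \sum_j y_j,\ \sum_l z_l\Big)=0.
\tag{$\ddagger$}
\end{equation}
Hence, if $\Sigma$ is satisfied, then $x\mapsto\sum_i x_i$ satisfies $\Phi$.

Now suppose that $\Phi$ is satisfiable, and take an assignment on $V_J$ satisfying
$J$. At most $3k<n$ shares lie in $V_J$, so every variable of $\Phi$ has an
unassigned share. We may therefore fill in the remaining shares in such a way that
$x\mapsto\sum_i x_i$ satisfies $\Phi$. Then \eqref{eq:sum} holds for every clause.
Give the remaining masks the value $0$.

For each clause $c$, choose $\beta\in I$ with $e(c,\beta)\notin J$, which is
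possible as $|I|>k$. For each $\alpha\ne\beta$ such that $e(c,\alpha)$ is false,
flip the mask $w_{c,\{\alpha,\beta\}}$. This mask occurs only in $e(c,\alpha)$ and
$e(c,\beta)$. Neither belongs to $J$, since the equations of $J$ are true, and so
no value on $V_J$ is changed. Now $e(c,\alpha)$ holds for every $\alpha\ne\beta$.
As the sum \eqref{eq:sum} holds, so does $e(c,\beta)$.
\end{proof}

\section{Step 2. From equations to the template}

Let $\A$ be a core with no WNU, and take $\pi\colon U\to\{0,1\}$ from
Theorem~\ref{thm:alg}. For an equation $e\in\Sigma$, with set of variables $V_e$,
put
\[
T_e=\{t\colon V_e\to U\mid \pi\circ t\text{ satisfies }e\}
\qquad\text{and}\qquad \G_e=\A^{T_e}.
\]
The elements of the \emph{gadget} $\G_e$ are the functions $T_e\to A$. We identify
each $a\in A$ with the constant function of value $a$, and each $v\in V_e$ with
the function $t\mapsto t(v)$. These functions are all different. Indeed, $e$ has
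at least three masks, so any two of its variables can be given arbitrary values,
leaving a mask with which to satisfy $e$.

\begin{lem}\label{lem:gadget}
The members of $T_e$ are precisely the restrictions to $V_e$ of those
homomorphisms $\G_e\to\A$ that fix $A$ pointwise.
\end{lem}
\begin{proof}
For $t\in T_e$, the projection $g\mapsto g(t)$ is a homomorphism that fixes $A$
and restricts to $t$. Conversely, a homomorphism $h\colon\G_e\to\A$ fixing $A$ is
an idempotent polymorphism with arguments indexed by $T_e$. Each $v\in V_e$ is a
tuple from $U^{T_e}$. By Theorem~\ref{thm:alg}, there is an index $t\in T_e$ such
that $h(v)\in U$ and $\pi(h(v))=\pi(t(v))$ for all $v\in V_e$. So the restriction
of $h$ lies in $T_e$.
\end{proof}

Let $\B$ be the union of $\A$ and all the gadgets $\G_e$, where elements of
$A\cup V$ are shared and every other element belongs to just one gadget. The
hyperedges of $\B$ are those of $\A$ and those of the gadgets. As
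$|V_e|\le n^3+2$, every gadget has at most $N=|A|^{|A|^{n^3+2}}$ elements. Put
$m=|A|+kN$, which does not depend on $\Phi$.

\begin{lem}\label{lem:transfer}
The map $\Phi\mapsto\B$ is a first order query. If $\Phi$ is unsatisfiable, then
$\B$ has no solution. If $\Phi$ is satisfiable, then $\B$ is $(k,m)$-extendable.
\end{lem}
\begin{proof}
The gadget for $e(c,\alpha)$, with its attachment to $A\cup V$, has one of
finitely many shapes. The shape is determined by $\alpha$, the pattern of
negations in $c$, and the equalities among the variables $x,y,z$ of $c$. Hence
each element of $\B$ can be named by a label from a fixed finite set, together
with no variable (for $A$), one variable (for a share) or the three variables of a
clause (for the rest). Apart from those of $\A$, the hyperedges are obtained by
substituting a clause into a fixed finite list of patterns. So the universe and
the relations are defined by quantifying over clauses, and the query is first
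order.

For $J\subseteq\Sigma$, let $W_J=A\cup\bigcup_{e\in J}G_e$, and consider a
homomorphism $h\colon\B[W_J]\to\A$. Since $\A$ is a core, $h$ restricts to an
automorphism of $\A$. Composing with the inverse of this automorphism does not
affect whether $h$ extends to a solution, so we may assume that $h$ fixes $A$
pointwise. By Lemma~\ref{lem:gadget}, $h$ then maps $V_J$ into $U$, and
$\pi\circ h$ satisfies $J$. Taking $J=\Sigma$, we see from Lemma~\ref{lem:parity}
that $\B$ has a solution only if $\Phi$ is satisfiable.

Suppose that $\Phi$ is satisfiable and that $|J|\le k$. By Lemma~\ref{lem:parity}
and the surjectivity of $\pi$, the restriction of $h$ to $V_J$ extends to a map
$s\colon V\to U$ for which $\pi\circ s$ satisfies $\Sigma$. For each $e\notin J$,
Lemma~\ref{lem:gadget} gives a homomorphism $\G_e\to\A$ that fixes $A$ and agrees
with $s$ on $V_e$. These homomorphisms agree with $h$ and with one another on
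shared elements, so together with $h$ they form a solution of $\B$.

In particular, taking $J=\varnothing$ and $h$ the identity shows that $\B$ has a
solution. (The identity is a homomorphism on $\B[A]$, since each gadget induces
exactly $\A$ on its constant functions.) Finally, any set of at most $k$ elements
lies in some $W_J$ with $|J|\le k$, and $|W_J|\le m$.
\end{proof}

\section{Step 3. Reflection}

In this step $\B$ is any ordered $\R$-structure, and $m\ge k$. For
$r\in\R\cup\{=\}$, say that a tuple $\bar b$ is \emph{forced into $r$} if its
entries lie in a set $W\subseteq B$, with $|W|\le m$, such that every homomorphism
$\B[W]\to\A$ sends $\bar b$ into $r^A$. Every tuple of $r^B$ is forced into $r$,
and every solution sends forced tuples into $r^A$.

Let $q(b)$ be the least element $b'$ such that $(b,b')$ is forced into $=$. Define
$\B^*$ on the set $q(B)$ by
\[
r^{B^*}=\{q(\bar b)\mid \bar b\text{ is forced into }r\}\qquad(r\in\R).
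\]

\begin{lem}\label{lem:reflect}
The map $\B\mapsto\B^*$ is a first order query. If $\B$ has no solution, then
neither has $\B^*$. If $\B$ is $(k,m)$-extendable, then $\B^*$ is
$(k,m)$-extendable and has no implied constraints.
\end{lem}
\begin{proof}
To say that $\bar b$ is forced, we existentially quantify $m$ elements, not
necessarily distinct, and list the finitely many atomic diagrams that these
elements and $\bar b$ may have. So forcing, $q$ and $\B^*$ are first order
definable.

The map $q\colon\B\to\B^*$ is a homomorphism, so a solution of $\B^*$ yields one
of $\B$. In the other direction, every solution $h$ of $\B$ satisfies
$h\circ q=h$, and hence restricts to a solution of $\B^*$.

Now let $\B$ be $(k,m)$-extendable, so that $\B^*$ has a solution. If all
solutions of $\B$ send $\bar b$ into $r^A$, then $\bar b$ is forced into $r$:
it has at most $k$ entries, and we may use the set $W$ that extendability provides
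for them. In particular, $q(b)$ is the least element that agrees with $b$ under
all solutions, and so $q$ fixes $B^*$ pointwise.

Suppose that all solutions of $\B^*$ send a tuple $\bar b$ from $B^*$ into $r^A$.
Then so do all solutions of $\B$, and $\bar b$ is forced into $r$. If $r\in\R$,
this gives $\bar b=q(\bar b)\in r^{B^*}$. If $r$ is equality, it gives
$b_1=q(b_1)=q(b_2)=b_2$. Thus $\B^*$ has no implied constraints.

Finally, let $S\subseteq B^*$ with $|S|\le k$, and take $W\supseteq S$ from the
extendability of $\B$. Then $S\subseteq q(W)$ and $|q(W)|\le m$. For any
homomorphism $g\colon\B^*[q(W)]\to\A$, the homomorphism
$g\circ q\colon\B[W]\to\A$ extends to a solution $h$ of $\B$. For $b\in W$ we have
$h(q(b))=h(b)=g(q(b))$, so the restriction of $h$ to $B^*$ is a solution extending
$g$.
\end{proof}

\section{Proof of the ANT}\label{sec:proof}

\begin{proof}[Proof of ANT~\ref{thm:main}]
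(1) Given a partial map $\nu$ from $B$ to $A$, form the disjoint union of $\B$ and
$\A$, and identify each $b$ in the domain of $\nu$ with $\nu(b)$. Since $\A$ is a
core, any solution of this structure can be composed with an automorphism so as to
fix $A$. The structure therefore has a solution if and only if $\nu$ extends to a
solution of $\B$, and we can test this in polynomial time. Robust satisfiability
is decided by testing the empty map and all $\F$-compatible maps on $k$ elements.
To decide $\CSP_\infty(\A)$, we check for each $r\in\R\cup\{=\}$ and each
$\bar b\notin r^B$ that some map on the entries of $\bar b$ sends it outside $r^A$
and extends to a solution. In both cases there are only polynomially many tests.

(2) The YES instances form a class in $\NP$, as polynomially many solutions
witness all of the required extensions. For hardness, let $k_0$ be the given
robustness parameter. Choose $k\ge\max(k_0,2)$ at least as large as every arity in
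$\R$, take $m$ from Step~2, and put $\F=\F_m$. By Lemmas~\ref{lem:transfer}
and~\ref{lem:reflect}, the composite $\Phi\mapsto\B\mapsto\B^*$ is a first order
query. If $\Phi$ is unsatisfiable, then $\B^*$ has no solution. If $\Phi$ is
satisfiable, then $\B^*$ has no implied constraints and is $(k,m)$-extendable, so
it is $(k_0,\F)$-robustly satisfiable by Lemma~\ref{lem:robust}.
Theorem~\ref{thm:sat} completes the proof.
\end{proof}

\section{Discussion}

The proof gives an explicit meaning to local compatibility. In the YES instances
that it produces, an assignment on at most $k$ elements extends to a solution as
soon as it extends to a homomorphism on one suitable substructure with at most $m$
elements. We have made no attempt to keep $m$ small.

In part~(2), the core assumption is used only to make a homomorphism fix the copy
of $\A$ in Lemma~\ref{lem:transfer}. Steps~1 and~3 do not depend on it, so they
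remain available for the extension to noncore templates proposed in \cite{hamjac}.

\end{document}
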